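\documentclass{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{float}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\KL}[2]{\mathrm{D}(#1\,\|\,#2)}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{A Short Proof of the Strong XOR Lemma for Information Complexity}
\author{Claude}
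\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The XOR of $n$ instances of a two-player function $f$ can be computed with constant error by solving every instance with error $O(1/n)$. Sawettamalya and Yu (STOC 2025) proved that, up to additive losses, no protocol reveals asymptotically less information than this one. Sherstov (2026) has since removed the losses, outside a degenerate class of functions.

We give a short proof of this strong XOR lemma. The players guess each prefix XOR by its likelier value. With probability $4/5$, the differences of consecutive guesses are all $n$ answers. This gives a protocol for one instance that aborts with probability at most $1/5$ and errs with probability at most $1/(5n)$. After an abort, the players run an optimal protocol for $f$. The information complexity of $f$ then appears on both sides of one inequality, and we solve for it. No loss depending on the input length arises.
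\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Let $f:\cX\times\cY\to\{0,1\}$ be a function on finite sets, whose arguments are held by Alice and Bob. Its $n$-fold XOR is
$$f^{\oplus n}(X_1,\ldots,X_n,Y_1,\ldots,Y_n)=f(X_1,Y_1)\oplus\cdots\oplus f(X_n,Y_n).$$
The players can compute it by running a protocol for $f$ on each coordinate. To finish with constant error, they should make each run err with probability about $1/n$. A strong XOR lemma says that both the $n$ runs and the small error must be paid for.

\begin{question}\label{q:main}
Does computing $f^{\oplus n}$ with error $1/10$ reveal $\Omega(n)$ times as much information as computing $f$ with error $1/n$?
\end{question}

Write $\IC(f,\varepsilon)$ for the information complexity of $f$ with worst-case error $\varepsilon$. The main theorem of Sawettamalya and Yu \cite{SY25} answers Question~\ref{q:main} up to additive losses. It states that, for universal constants $c_1>0$ and $\lambda\in(0,1)$,
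\begin{equation}\label{eq:sy}
\IC(f^{\oplus n},1/10)\ \ge\ c_1n\cdot\left(\IC(f,1/n)-\frac{\log(|\cX|\cdot|\cY|)}{n^{\lambda}}-1\right).
\end{equation}
Sherstov \cite{She26} recently showed that the subtracted terms can be dropped unless $f$ is \emph{XOR-reducible}, that is, of the form $f(x,y)=g(x)\oplus h(y)$.

\subsection{Our Results}

Our contribution is a short proof of the following theorem. Apart from textbook facts, it uses only Braverman's minimax theorem, which \cite{SY25} also uses.

\begin{restatable}[Strong XOR Lemma for Information Complexity]{theorem}{xoric}\label{thm:main}
For every $f:\cX\times\cY\to\{0,1\}$ and every $n\ge1$,
\begin{equation}\label{eq:main}
\IC(f^{\oplus n},1/10)\ \ge\ n\cdot\left(\tfrac25\cdot\IC(f,1/n)-3\right).
\end{equation}
If $f$ is not XOR-reducible, then also
\begin{equation}\label{eq:noloss}
\IC(f^{\oplus n},1/10)\ \ge\ \frac{n}{1600}\cdot\IC(f,1/n).
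\end{equation}
\end{restatable}

In \cite{SY25}, the bound \eqref{eq:sy} is deduced from an XOR lemma for a fixed input distribution. We do not need that step. Our protocol does prove the distributional statement too, with the error $n^{-\lambda}$ of \cite{SY25} improved to $5/n$.

\begin{restatable}[Distributional XOR Lemma]{theorem}{xordist}\label{thm:dist}
For every $f:\cX\times\cY\to\{0,1\}$, every distribution $\mu$ on $\cX\times\cY$, and every $n\ge1$,
$$\IC_{\mu^n}(f^{\oplus n},1/10)\ \ge\ \frac n2\cdot\left(\IC_\mu(f,5/n)-\frac{8\log(|\cX|\cdot|\cY|)}{n}-10\right).$$
\end{restatable}

\subsection{The Additive Constant}

The proofs in \cite{SY25} yield an unspecified constant where \eqref{eq:sy} has $1$, and \cite{She26} quotes the theorem in that form. Theorem~\ref{thm:main} gives the printed form in every case in which it is true.

\begin{restatable}{corollary}{printed}\label{cor:printed}
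Inequality \eqref{eq:sy} holds with $c_1=1/1600$, any $\lambda$, and all $n$, unless $f(x,y)=g(x)\oplus h(y)$ with $g$ and $h$ both non-constant. For each such $f$ it fails for large $n$, whatever $c_1,\lambda>0$ are. With $2$ subtracted in place of $1$, it holds for every $f$.
\end{restatable}

\section{Related Work}

The common task in this area is to turn a protocol $\pi$ for $f^{\oplus n}$, with information cost $\cI$, into a protocol for $f$ that has cost about $\cI/n$ and much smaller error.

\subsection{Input Embedding}

The reduction in cost is classical \cite{BYJKS04,BBCR10}. The players place their input at a random coordinate, sample the other coordinates, and run $\pi$. Alice knows the answers to the right of the real coordinate, and Bob knows those to its left. Two more bits therefore recover the real answer from the output of $\pi$. The cost is $\cI/n+O(1)$, but the error is still that of $\pi$.

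\subsection{Reducing the Error}

When $\pi$ outputs all $n$ answers, Molinaro, Woodruff and Yaroslavtsev \cite{MWY13} reduce the error by allowing aborts. A player checks the coordinates whose inputs she knows, and gives up if one of them is wrong. The error that goes undetected is then $O(1/n)$. Aborts play a similar role in query complexity \cite{BB19,BKLS23}. A protocol for $f^{\oplus n}$, however, outputs a single bit, so there seems to be nothing to check.

Building on Yu \cite{Yu22}, the proof in \cite{SY25} instead halves the protocol recursively, conditioning at each step on an event that makes the advantage large. The conditioned objects are no longer protocols. One tracks their error, their information, and their distance from real protocols down the recursion, and finally replaces one of them by a nearby real protocol. This replacement causes the term $\log(|\cX|\cdot|\cY|)$.

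The strongest known results are those of Sherstov \cite{She26}, obtained by a combination of information-theoretic and geometric methods. They cover every error in $[0,1/3]$, as well as partial functions. His Theorem~1.3 implies \eqref{eq:noloss} up to the constant, his Proposition~1.2 identifies the XOR-reducible exception, and his Theorem~1.12 is a version of Theorem~\ref{thm:dist} with no input-length term. Thus the bounds we prove are not new, apart from constants.

\section{Technical Overview}

We allow a protocol to \emph{abort}, that is, to announce $\bot$ instead of a bit. The following lemma is the main step.

\begin{lemma}[Main Technical Lemma]\label{lem:main}
Let $\mu$ be a distribution on $\cX\times\cY$.

\textbf{If} a protocol $\pi$ computes $f^{\oplus n}$ over $\mu^n$ with error at most $1/10$ and information cost at most $\cI$,

\textbf{then} there is a protocol $\tau$ for $f$ that, over $\mu$, aborts with probability at most $1/5$, announces a wrong bit with probability at most $1/(5n)$, and has information cost at most $\cI/n+3$.
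\end{lemma}

\subsection{Our Approach: Guess, Check, and Fall Back}

\paragraph{Guess.} Imagine showing Alice the inputs $Y_n,Y_{n-1},\ldots,Y_1$ one at a time after $\pi$ has ended. At each step she guesses the XOR of the answers that she still cannot compute. Her resulting prediction of $f^{\oplus n}$ probably never changes. When it does not, the difference of two consecutive guesses is the answer at the coordinate between them. This produces $n$ answers that are probably all correct.

\paragraph{Check.} In the input embedding, Alice can compute one of the two guesses next to the real coordinate, and Bob can compute the other. Alice can also check all the answers to the right of that coordinate. The idea of \cite{MWY13} now applies and gives Lemma~\ref{lem:main}.

\paragraph{Fall back.} After an abort, the players run a protocol that attains $\cK=\IC(f,1/n)$. Its guarantees hold for every input distribution, so it does not matter how the abort has changed the distribution. They pay for this protocol at most one time in five. The minimax theorem then gives $\cK\le\frac53(\cI/n+3+\cK/5)$, which is \eqref{eq:main}.

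\subsection{Key Differences from Earlier Proofs}

From \cite{Yu22,SY25} we take the use of the rectangle property at a cut between coordinates, and the idea of predicting a partial XOR by its likelier value. We apply these to all cuts of one unmodified protocol, and control the cuts together by the stopping argument behind Doob's maximal inequality. There is no recursion, potential function, conditioned protocol, or amplification by majority vote. For Theorem~\ref{thm:main} we never compare the information costs of two nearby distributions, so the input length does not enter.

The proof also needs no geometry, no alternative notion of output, and no distributional XOR lemma, all of which feature in \cite{She26}. This comparison rests on the results and methods as described in the opening of that paper, not on a step-by-step comparison of proofs. We claim no priority for any step that the two arguments may share.

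\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:guess} constructs the guesses, and Section~\ref{sec:protocol} proves Lemma~\ref{lem:main}. Section~\ref{sec:xor} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:printed}. It ends with Theorem~\ref{thm:dist}, on which nothing else depends.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and random variables are discrete. Protocols may use public and private coins. The \emph{transcript} $M$ consists of the public coins and the messages. As in \cite{SY25}, the output is public, so it is a function of $M$.

\begin{definition}[Information Cost and Complexity]
The information cost of $\pi$ on inputs $(X,Y)\sim\mu$ is
$$\IC_\mu(\pi)=I(M:X\mid Y)+I(M:Y\mid X).$$
We write $\IC_\mu(f,\varepsilon)$ for the infimum of $\IC_\mu(\pi)$ over protocols that err with probability at most $\varepsilon$ over $\mu$. We write $\IC(f,\varepsilon)$ for the infimum of $\sup_\mu\IC_\mu(\pi)$ over protocols that err with probability at most $\varepsilon$ on every input.
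\end{definition}

Both infima are finite, since Alice can send her input. We use the following textbook facts.

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{Rectangle property.} For every protocol there are nonnegative functions $g_1,g_2$ such that, on any input $(x,y)$, the transcript equals $m$ with probability $g_1(x,m)\,g_2(y,m)$.
\item[(b)] Appending a message with at most $k$ possible values raises the information cost by at most $\log k$. (It tells its sender nothing, and its receiver at most $\log k$ bits.)
\item[(c)] \emph{Pinsker's inequality.} For distributions $P,Q$ and any event $E$, we have $\KL{P}{Q}\ge2\,(P(E)-Q(E))^2$.
\end{enumerate}
\end{fact}

\begin{theorem}[Minimax; Theorem 3.5 of \cite{Bra15}]\label{thm:minimax}
For every $f:\cX\times\cY\to\{0,1\}$, $\varepsilon>0$, and $\alpha\in(0,1)$,
$$\IC(f,\varepsilon/\alpha)\le\frac{1}{1-\alpha}\cdot\sup_\mu\IC_\mu(f,\varepsilon).$$
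\end{theorem}

\section{Obtaining Guesses for All Coordinates}\label{sec:guess}

Fix $\mu$ and $\pi$ as in Lemma~\ref{lem:main}. Let $M$ be the transcript of $\pi$ on $(X,Y)\sim\mu^n$, and let $O$ be its output. Write $F_i=f(X_i,Y_i)$. For $i=0,\ldots,n$, define
\begin{align*}
S_i&=F_1\oplus\cdots\oplus F_i,\\
V_i&=(X,\,Y_{>i},\,M),\\
C_i&=\text{the likelier value of $S_i$ given $V_i$, with ties broken to $0$.}
\end{align*}
For $i\in[n]$, our guess for $F_i$ is $G_i=C_i\oplus C_{i-1}$. Let $W$ be the event that $G_i=F_i$ for all $i\in[n]$.

\begin{claim}\label{clm:local}
$C_i$ is a function of $(X_{\le i},Y_{>i},M)$.
\end{claim}

\begin{proof}
By the rectangle property, the probability that $Y_{\le i}=y_{\le i}$ given $V_i$ is proportional to
$$g_2\big((y_{\le i},Y_{>i}),M\big)\cdot\prod_{j\le i}\mu(X_j,y_j),$$
because the remaining factors $g_1(X,M)$ and $\prod_{j>i}\mu(X_j,Y_j)$ do not involve $y_{\le i}$. So the conditional distribution of $Y_{\le i}$, and hence that of $S_i$, does not depend on $X_{>i}$.
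\end{proof}

\begin{claim}\label{clm:all}
$\Pr(W)\ge4/5$.
\end{claim}

\begin{proof}
Let $P_i=C_i\oplus F_{i+1}\oplus\cdots\oplus F_n$. This is a function of $V_i$, and $\Pr(P_i=S_n\mid V_i)\ge1/2$ by the choice of $C_i$.

Let $E_i$ be the event that $i$ is the largest index in $\{0,\ldots,n\}$ with $P_i\ne O$. Since $V_i$ determines $O$ and $V_i,\ldots,V_n$, it determines whether $E_i$ occurs. On $E_i$, the equality $P_i=S_n$ forces $O\ne S_n$. Therefore $\Pr(E_i\wedge O\ne S_n)\ge\frac12\Pr(E_i)$. The events $E_i$ are disjoint, so
$$\sum_{i=0}^n\Pr(E_i)\le2\Pr(O\ne S_n)\le\frac15.$$
If no $E_i$ occurs, then $P_0=\cdots=P_n=O$. In that case $G_i\oplus F_i=P_i\oplus P_{i-1}=0$ for every $i\in[n]$.
\end{proof}

\section{Obtaining a Protocol for \texorpdfstring{$f$}{f}}\label{sec:protocol}

The protocol $\tau$ appears in Figure~\ref{fig:tau}. Its first two steps are the usual input embedding.

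\begin{figure}[H]
\centering
\begin{tabular}{|p{15cm}|}
\hline
\multicolumn{1}{|c|}{\rule[-2mm]{0pt}{7mm}\textbf{Protocol $\tau$ on input $(\bx,\by)\sim\mu$}}\\
\hline
\begin{enumerate}
\item The players publicly sample a uniform $J\in[n]$, and then $X_{<J}$ and $Y_{>J}$ from the marginals of $\mu$. Alice sets $X_J=\bx$ and privately samples $X_j\sim\mu(\cdot\mid Y_j)$ for $j>J$. Bob sets $Y_J=\by$ and privately samples $Y_j\sim\mu(\cdot\mid X_j)$ for $j<J$.
\item They run $\pi$ on $(X,Y)$, obtaining $M$.
\item If $G_j\ne F_j$ for some $j>J$, Alice announces $\bot$ and the protocol ends. Otherwise she sends $C_J$.
\item Bob announces $G_J=C_J\oplus C_{J-1}$.
\end{enumerate}\\
\hline
\end{tabular}
\caption{Embedding with a check. On values of probability zero, the functions $C_i$ are defined arbitrarily.}
\label{fig:tau}
\end{figure}

Alice can perform Step 3 because she knows $V_J$, and hence $C_J,\ldots,C_n$ and $F_{J+1},\ldots,F_n$. Bob can perform Step 4 because he knows $(X_{<J},Y_{\ge J},M)$, which determines $C_{J-1}$ by Claim~\ref{clm:local}. The triple $(X,Y,M)$ is independent of $J$ and is distributed as in Section~\ref{sec:guess}.

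\begin{proof}[Proof of Lemma~\ref{lem:main}]
The protocol aborts only if $W$ fails, which has probability at most $1/5$. It announces a wrong bit exactly when $W$ fails and $J$ is the largest index with $G_J\ne F_J$. Since $J$ is uniform and independent of $(X,Y,M)$, this has probability $\Pr(\overline W)/n\le1/(5n)$.

Let $T=(J,X_{<J},Y_{>J},M)$ be the transcript of Steps 1 and 2. Since the coordinates are independent,
$$I(T:\bx\mid\by)\le\frac1n\sum_{i=1}^nI(X_{<i}\,Y_{<i}\,Y_{>i}\,M:X_i\mid Y_i)=\frac1n\sum_{i=1}^nI(M:X_i\mid X_{<i}\,Y)=\frac{I(M:X\mid Y)}{n}.$$
Symmetrically, $I(T:\by\mid\bx)\le\frac1n\sum_iI(M:Y_i\mid X\,Y_{>i})=\frac1nI(M:Y\mid X)$. Hence
\begin{equation}\label{eq:embed}
I(T:\bx\mid\by)+I(T:\by\mid\bx)\le\cI/n.
\end{equation}
By Fact~\ref{fact:basic}(b), Steps 3 and 4 add at most $\log3+1<3$.
\end{proof}

\section{Proof of XOR Lemmas}\label{sec:xor}

Given any protocol $\rho$ for $f$, let $\eta$ be the following protocol: \emph{run $\tau$, and if it aborts, run $\rho$ on the same input with fresh coins.} For a transcript $t$ of $\tau$, let $\mu_t$ be the distribution of the input given $t$. The chain rule gives
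\begin{equation}\label{eq:fallback}
\IC_\mu(\eta)=\IC_\mu(\tau)+\sum_{\text{aborting }t}\Pr(t)\cdot\IC_{\mu_t}(\rho).
\end{equation}

\subsection{XOR Lemma for Information Complexity}

\xoric*

\begin{proof}[Proof of \eqref{eq:main}]
Let $\pi$ compute $f^{\oplus n}$ with worst-case error $1/10$, and let $\rho$ compute $f$ with worst-case error $1/n$. Put $\cI=\sup_\nu\IC_\nu(\pi)$ and $\cK=\sup_\nu\IC_\nu(\rho)$.

Fix any $\mu$, and build $\tau$ and $\eta$ as above. By Lemma~\ref{lem:main}, $\eta$ errs over $\mu$ with probability at most $\frac1{5n}+\frac15\cdot\frac1n=\frac{2}{5n}$. By \eqref{eq:fallback}, its cost is at most $\cI/n+3+\cK/5$. This holds for every $\mu$, so Theorem~\ref{thm:minimax} with $\alpha=2/5$ gives
$$\IC(f,1/n)\le\frac53\left(\frac{\cI}{n}+3+\frac{\cK}{5}\right).$$
Taking the infimum over $\pi$ and $\rho$, we get
$$\IC(f,1/n)\le\frac53\left(\frac{\IC(f^{\oplus n},1/10)}{n}+3\right)+\frac13\,\IC(f,1/n).$$
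Since $\IC(f,1/n)$ is finite, this rearranges to \eqref{eq:main}.
\end{proof}

To absorb the constant $3$, we apply the classical bound for the CHSH game \cite{CHSH69} to the guess $G_J$.

\begin{proof}[Proof of \eqref{eq:noloss}]
There are $x_0,x_1,y_0,y_1$ such that the four values $f(x_a,y_b)$ have XOR equal to $1$. Otherwise we would have $f(x,y)=f(x,y_0)\oplus f(x_0,y)\oplus f(x_0,y_0)$ for all $x,y$, and $f$ would be XOR-reducible. Let $\mu$ be uniform on these four pairs, and take $\pi$ and $\cI$ as in the previous proof. Since $\bx$ and $\by$ are independent, \eqref{eq:embed} gives
$$I(T:\bx\by)=I(T:\bx)+I(T:\by\mid\bx)\le I(T:\bx\mid\by)+I(T:\by\mid\bx)\le\cI/n.$$

By Claim~\ref{clm:local}, $G_J=u(\bx,T)\oplus v(\by,T)$ for some functions $u,v$. By Claim~\ref{clm:all}, this bit differs from $f(\bx,\by)$ with probability at most $1/5$. On the other hand, for each fixed $t$ the four values $u(x_a,t)\oplus v(y_b,t)$ have XOR equal to $0$, so one of them is wrong. If $T$ were drawn independently of $(\bx,\by)$, the error would thus be at least $1/4$. Pinsker's inequality yields
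$$\cI/n\ge I(T:\bx\by)\ge2\left(\tfrac14-\tfrac15\right)^2=\tfrac1{200}.$$
Hence $3n\le600\cdot\IC(f^{\oplus n},1/10)$. Now \eqref{eq:main} gives $601\cdot\IC(f^{\oplus n},1/10)\ge\frac25\,n\cdot\IC(f,1/n)$, which implies \eqref{eq:noloss}.
\end{proof}

\printed*

\begin{proof}
If $f$ is not XOR-reducible, apply \eqref{eq:noloss}. If $f(x,y)=g(x)\oplus h(y)$, then two bits of communication compute $f$ exactly, and one bit suffices when $g$ or $h$ is constant. So $\IC(f,1/n)\le2$, respectively $\IC(f,1/n)\le1$, and the claimed lower bound is at most $0$.

Now let $g$ and $h$ both be non-constant. Choose independent inputs for which $g(x)$ and $h(y)$ are uniform bits. The output of a protocol for $f$ lets each player predict the other's bit. By Fano's inequality, $\IC(f,1/n)\ge2-o(1)$, so the right side of \eqref{eq:sy} tends to infinity. The left side is at most $2$, because $f^{\oplus n}$ is also XOR-reducible.
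\end{proof}

\subsection{XOR Lemma for Distributional Information Cost}

Here the guarantees of $\rho$ hold only on average over $\mu$. We therefore need to know that aborts do not concentrate on particular inputs. Let $a(x,y)$ be the probability that $\tau$ aborts on $(x,y)$, and let $B$ be the set of pairs in the support of $\mu$ with $a(x,y)>1/2$.

\begin{claim}\label{clm:bad}
$\mu(B)\le2/n$.
\end{claim}

\begin{proof}
Let $w_i(x,y)=\Pr(W\mid X_i=x,\,Y_i=y)$ and $w=\frac1n\sum_iw_i$. Then $a\le1-w$ and $\E_\mu w=\Pr(W)\ge4/5$. The variable $w_i(X_i,Y_i)-\Pr(W)$ is the projection of $\mathbf 1_W-\Pr(W)$ onto the mean-zero functions of $(X_i,Y_i)$. These $n$ subspaces are orthogonal. By convexity and Bessel's inequality,
$$\Var_\mu(w)\le\frac1n\sum_i\Var_\mu(w_i)\le\frac{\Var(\mathbf 1_W)}{n}\le\frac{4}{25n}.$$
On $B$ we have $w<1/2$, so Chebyshev's inequality gives $\mu(B)\le\frac{4}{25n}\cdot\left(\frac{10}{3}\right)^2\le\frac2n$.
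\end{proof}

\xordist*

\begin{proof}
Let $\pi$ have error at most $1/10$ and cost $\cI$ over $\mu^n$. Let $\rho$ have error at most $5/n$ and cost $\cK$ over $\mu$. Since $a\le\frac12+\mathbf 1_B$, the protocol $\eta$ errs with probability at most $\frac1{5n}+\frac{5}{2n}+\frac2n\le\frac5n$.

Let $\rho_{xy}$ be the distribution of the transcript of $\rho$ on $(x,y)$. Let $\rho_x$ and $\rho_y$ be its distributions under $\mu$ given only $x$ and only $y$. Define
$$d(x,y)=\KL{\rho_{xy}}{\rho_y}+\KL{\rho_{xy}}{\rho_x}\ \ge 0,$$
so that $\E_\mu d=\cK$. The average divergence from a family of distributions to a fixed one is least when the fixed one is their mixture. Hence $\IC_{\mu_t}(\rho)\le\E_{\mu_t}d$ for every $t$, and the sum in \eqref{eq:fallback} is at most
$$\E_\mu[a\cdot d]\le\frac{\cK}{2}+\E_\mu[\mathbf 1_B\cdot d].$$
Both $\rho_x$ and $\rho_y$ are pointwise at least $\mu(x,y)\,\rho_{xy}$, so $d(x,y)\le2\log\frac1{\mu(x,y)}$. By Jensen's inequality and Claim~\ref{clm:bad},
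$$\E_\mu[\mathbf 1_B\cdot d]\le2\mu(B)\log\frac{|\cX|\cdot|\cY|}{\mu(B)}\le\frac{4\log(|\cX|\cdot|\cY|)}{n}+2.$$
Altogether,
$$\IC_\mu(f,5/n)\le\IC_\mu(\eta)\le\frac{\cI}{n}+\frac{\cK}{2}+\frac{4\log(|\cX|\cdot|\cY|)}{n}+5.$$
Take the infimum over $\pi$ and $\rho$, and solve for $\IC_\mu(f,5/n)$.
\end{proof}

This recovers the distributional theorem of \cite{SY25} with $\lambda=1/4$ and additive constant $10$. Indeed, for $n\ge16$ we have $8/n\le n^{-1/4}$, and for $n<16$ a constant output already achieves error $n^{-1/4}$. The example in Corollary~\ref{cor:printed} shows that the constant cannot be $1$ here either.

\end{document}
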